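\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

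\title[The equality case of Miyaoka's bound for skew lines]{Equality in Miyaoka's bound for skew lines\\ forces a non-arithmetic ball quotient in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth surface of degree $d\ge3$ in $\PP^3_\CC$ contains at most $2d(d-2)$ pairwise disjoint lines, by a theorem of Miyaoka. It is not known whether this number is reached for infinitely many $d$. For $d\ge5$, contracting the lines of an extremal configuration produces the quotient of the complex ball by a cocompact lattice $\Gamma\subset\PU(2,1)$. We prove that $\Gamma$ is non-arithmetic when $d\ge93$. For large $d$ we show moreover that $\Gamma$ is non-compact at a positive proportion of the real places of its adjoint trace field, whose degree is at least $\varphi(d-2)/2$. Hence the bound is attained in only finitely many degrees, unless $\PU(2,1)$ contains lattices with arbitrarily many non-compact places. We do not exclude this last possibility, so the sharpness question is reduced but not settled.
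\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

Let $X\subset\PP^3=\PP^3_\CC$ be a smooth surface of degree $d\ge3$, and let $L_1,\dots,L_N$ be pairwise disjoint lines on $X$. Miyaoka \cite[\S2.2]{Miy84} proved that
\begin{equation}\label{eq:miy}
N\le2d(d-2).
\end{equation}
We call the configuration \emph{extremal} if equality holds. Extremal configurations exist on cubic surfaces, on certain quartics \cite{Nik75}, and, as Bonnaf\'e found recently, on the Maschke octic \cite{Bon26}.

\begin{question}\label{q:main}
Do extremal configurations exist for infinitely many $d$?
\end{question}

The infinite families in the literature stay near one half of \eqref{eq:miy}. Rams \cite{Ram05} constructed $d(d-2)+2$ skew lines, and Boissi\`ere and Sarti \cite{BS07} obtained $d(d-2)+4$ for odd $d\ge7$. Better examples exist in individual degrees, such as those of Yu and Zhu \cite{YZ26} with $24$ skew lines for $d=5$ and $112$ for $d=10$. We know of no published restriction on extremal configurations of large degree.

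For $d\ge5$, an extremal configuration determines a cocompact lattice $\Gamma\subset\PU(2,1)$: contracting the lines turns $X$ into $\Gamma\backslash\BB$, where $\BB$ is the unit ball of $\CC^2$ (Proposition~\ref{prop:ball}). This follows directly from the equality case of the orbifold Miyaoka--Yau inequality \cite{Kob85,KNS89}. We call $\Gamma$ the \emph{lattice of the configuration}.

Let $F$ be the adjoint trace field of $\Gamma$, a totally real number field. Let $\nu(\Gamma)\ge1$ be the number of real places of $F$ at which the algebraic group attached to $\Gamma$ is non-compact. Both are commensurability invariants, and $\Gamma$ is arithmetic exactly when $\nu(\Gamma)=1$; see \S\ref{sec:prelim}.

\begin{theoremA}
The lattice of an extremal configuration of degree $d\ge93$ is not arithmetic.
\end{theoremA}

\begin{theoremB}
There are absolute constants $c>0$ and $d_0$ such that the lattice of every extremal configuration of degree $d\ge d_0$ satisfies
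\[
\nu(\Gamma)\ \ge\ c\,[F:\QQ]\ \ge\ \frac c2\,\varphi(d-2).
\]
\end{theoremB}

\begin{corollaryC}
If $\nu$ is bounded on the cocompact lattices of $\PU(2,1)$, then Miyaoka's bound is attained for only finitely many $d$. In particular, this is so if $\PU(2,1)$ has only finitely many commensurability classes of non-arithmetic lattices.
\end{corollaryC}

These statements fall short of answering Question~\ref{q:main}. Theorems A and B are unconditional, but we cannot prove the hypothesis of Corollary~C. The constructions of non-arithmetic lattices in $\PU(2,1)$ that we know \cite{DM86,DPP21,Yu26} give finitely many commensurability classes. So neither these nor the arithmetic lattices yield extremal configurations of large degree, and a positive answer to Question~\ref{q:main} would produce infinitely many new classes of non-arithmetic lattices.

\subsection*{Strategy}
\emph{Two close fixed points (\S\ref{sec:ball}).} Each line becomes the fixed point of a complex reflection of order $k=d-2$. The covolume of $\Gamma$ is a cubic polynomial in $d$, and there are $2dk$ orbits of fixed points. A packing argument then gives two fixed points whose distance $\rho$ satisfies $t:=\cosh^2\rho<\frac23k^2$.

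\emph{An algebraic integer (\S\ref{sec:integer}).} The two reflections show that $\kappa^2t(t-1)$ is a nonzero integer of $F$, where $\kappa=4\sin^2(\pi/k)$. At a compact place the conjugate of $t$ lies in $[0,1]$, so the conjugate of $t(t-1)$ has absolute value at most $\frac14$.

\emph{Norms (\S\ref{sec:norms}).} The norm of this integer has absolute value at least $1$, and the degree of $F$ grows with $k$. The non-compact places must therefore make up for an exponentially small factor. One place cannot do so when $k>90$, which gives Theorem~A. By the Schwarz lemma for period maps, each non-compact place contributes a bounded factor, which gives Theorem~B.

Bounding a ground field through the norm of an algebraic integer with small conjugates is an old device. It underlies Takeuchi's finiteness theorem for arithmetic triangle groups \cite{Tak77} and Nikulin's work on arithmetic reflection groups \cite{Nik81}. The Hodge theory of non-arithmetic ball quotients that we use is due to Baldi and Ullmo \cite{BU23}, building on Simpson \cite{Sim92} and Esnault--Groechenig \cite{EG18}.

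\subsection*{Conventions}
We put $k=d-2$ and $D=\sum L_i$, and $H$ is the class of a plane section of $X$. We write $\zeta=e^{2\pi i/k}$ and
\[
\kappa=2-\zeta-\zeta^{-1}=4\sin^2(\pi/k).
\]
Euler's function is $\varphi$, and $\Phi_k$ is the $k$-th cyclotomic polynomial. For $k\ge2$, the value $\Phi_k(1)$ is $p$ if $k$ is a power of the prime $p$, and is $1$ otherwise. No computer calculation is used.

%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

\subsection{The ball and its quotients}
Fix a Hermitian form of signature $(2,1)$ on $\CC^3$, and view $\BB$ as the set of negative lines. For a negative vector $u$, let $P_u$ be the orthogonal projection of $\CC^3$ onto $\CC u$. We use the metric of holomorphic sectional curvature $-4$, whose distance function $\rho$ satisfies
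\[
\cosh^2\rho([u],[v])=\frac{|\langle u,v\rangle|^2}{\langle u,u\rangle\langle v,v\rangle}=\tr(P_uP_v).
\]
A ball of radius $r$ has volume $\frac{\pi^2}2\sinh^4r$. By the Gauss--Bonnet theorem, a compact quotient $Y$ of $\BB$ has volume $\frac{\pi^2}6\eorb(Y)$, where $\eorb$ is the orbifold Euler number.

\begin{theorem}[\cite{Miy84,Kob85,KNS89}]\label{thm:unif}
Let $Y$ be a normal projective surface with only quotient singularities and with $K_Y$ ample. Then $K_Y^2\le3\eorb(Y)$. If equality holds, then $Y\cong\Gamma\backslash\BB$ for a cocompact lattice $\Gamma\subset\PU(2,1)$ whose nontrivial elements have only isolated fixed points in $\BB$.
\end{theorem}

\subsection{Trace fields}
Let $\Gamma\subset\PU(2,1)$ be a cocompact lattice and put $F=\QQ(\tr\Ad\gamma:\gamma\in\Gamma)$. There is an adjoint algebraic group $\bG$ over $F$ with $\bG(\RR)=\PU(2,1)$ and $\Gamma\subset\bG(F)$. The pair $(F,\bG)$ depends only on the commensurability class of $\Gamma$; see \cite[\S12]{DM86}.

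\begin{theorem}[\cite{BU23}]\label{thm:BU}
The field $F$ is a totally real number field, and a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index lies in $\bG(\cO_F)$. For every embedding $\sigma\colon F\to\RR$, the local system of rank $8$ on $\Gamma'\backslash\BB$ given by $\sigma\circ\Ad$ underlies a polarized variation of Hodge structure.
\end{theorem}

We call $\sigma$ \emph{compact} if $\bG^\sigma(\RR)$ is compact, and $\nu(\Gamma)$ counts the remaining embeddings, among them the identity. By the arithmeticity criterion of \cite[\S12]{DM86} and Theorem~\ref{thm:BU}, $\Gamma$ is arithmetic if and only if $\nu(\Gamma)=1$. We extend each $\sigma$ to an automorphism of $\overline\QQ$, denoted by the same letter.

\begin{lemma}\label{lem:eigen}
There is an absolute constant $C$ with the following property. Let $\gamma\in\Gamma$, and let $z$ be an eigenvalue of $\Ad\gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
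\item $z$ is an algebraic integer.
\item If $\sigma$ is compact, then $|\sigma(z)|=1$.
\item For every $\sigma$ and every $x\in\BB$ we have $\bigl|\log|\sigma(z)|\bigr|\le C\rho(x,\gamma x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m\ge1$ with $\gamma^m\in\Gamma'$. Then $z^m$ is an algebraic integer, which gives (a). The eigenvalues of an element of a compact linear group have absolute value $1$, which gives (b).

For (c), the Hodge metric of the variation in Theorem~\ref{thm:BU} defines a $\Gamma'$-equivariant map from $\BB$ to the symmetric space $GL_8(\CC)/U(8)$. By the curvature estimate of Griffiths and Schmid \cite{GS69} and the Schwarz lemma, this map is Lipschitz, with a constant depending only on the rank. A matrix with an eigenvalue $w$ moves every point of $GL_8(\CC)/U(8)$ by at least a fixed multiple of $|\log|w||$. Hence
\[
m\bigl|\log|\sigma(z)|\bigr|\le C\rho(x,\gamma^mx)\le Cm\,\rho(x,\gamma x).\qedhere
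\]
\end{proof}

%======================================================================
\section{The lattice of an extremal configuration}\label{sec:ball}
%======================================================================

From here to the end of \S\ref{sec:norms} we assume $d\ge5$, so that $k\ge3$. The computation in the next proof is Miyaoka's. We repeat it because we need the covolume.

\begin{proposition}\label{prop:ball}
Let $Y$ be obtained from an extremal configuration by contracting the lines. Then $Y\cong\Gamma\backslash\BB$ for a cocompact lattice $\Gamma$, and
\[
\eorb(Y)=d(d-4)^2 .
\]
If $[u]\in\BB$ lies over a singular point of $Y$, its stabilizer in $\Gamma$ is cyclic of order $k$, generated by
\[
R_u=1+(\zeta-1)P_u .
\]
\end{proposition}
\begin{proof}
We have $K_X=(d-4)H$ and $L_i^2=-k$. By Artin's criterion the lines can be contracted by a morphism $\pi\colon X\to Y$ to a normal projective surface. Each line becomes a singularity $\CC^2/\mu_k$, with $\mu_k$ acting by scalars. Since $\pi^*K_Y\cdot L_i=0$,
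\[
\pi^*K_Y=(d-4)\Bigl(H+\frac1kD\Bigr),\qquad K_Y^2=(d-4)^2\Bigl(d+\frac Nk\Bigr).
\]
This class is positive on every irreducible curve other than the $L_i$, so $K_Y$ is ample by Nakai's criterion. Next,
\[
\eorb(Y)=e(X)-2N+\frac Nk,\qquad e(X)=d(d^2-4d+6).
\]
Therefore
\[
3\eorb(Y)-K_Y^2=(d-1)^2\Bigl(2d-\frac Nk\Bigr).
\]
For $N=2dk$ this vanishes, and Theorem~\ref{thm:unif} applies. Moreover $\eorb(Y)=\frac13K_Y^2=d(d-4)^2$.

The stabilizer of $[u]$ acts on the tangent space freely outside the origin. Such a group is determined up to conjugacy by its quotient singularity, so it is the scalar group $\mu_k$. The element $R_u$ fixes $[u]$ and acts on the tangent space as $\zeta^{-1}$, hence it generates the stabilizer.
\end{proof}

\begin{lemma}[a close pair]\label{lem:pair}
There are distinct points $[u],[v]\in\BB$, both lying over singular points of $Y$, such that $t=\tr(P_uP_v)$ satisfies
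\[
1<t<\tfrac23k^2 .
\]
\end{lemma}
\begin{proof}
The points over the singularities form a discrete set consisting of $N$ orbits of $\Gamma$. So the distance between distinct points of this set has a positive minimum $2r$. Let $[u],[v]$ attain it.

The open balls of radius $r$ about the points of the set are disjoint. Their images in $Y$ are $N$ disjoint sets, each of volume $\frac{\pi^2}{2k}\sinh^4r$. Since $N/k=2d$, Proposition~\ref{prop:ball} gives
\[
\pi^2d\,\sinh^4r\le\frac{\pi^2}6\,d(d-4)^2,
\]
that is, $\sinh^2r\le(k-2)/\sqrt6$. Hence
\[
1<t=\cosh^22r=(1+2\sinh^2r)^2\le\frac23\Bigl(k-2+\frac{\sqrt6}2\Bigr)^2<\frac23k^2 .\qedhere
\]
\end{proof}

%======================================================================
\section{An algebraic integer with small conjugates}\label{sec:integer}
%======================================================================

Fix $u,v,t$ as in Lemma~\ref{lem:pair}, and put
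\[
\beta=\kappa^2\,t(t-1)>0 .
\]

\begin{proposition}\label{prop:beta}
There is an absolute constant $M\ge1$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa,t\in F$ and $\beta\in\cO_F$.
\item If $\sigma$ is compact, then $0\le\sigma(t)\le1$, and hence $|\sigma(\beta)|\le\frac14\sigma(\kappa)^2$.
\item For every $\sigma$ we have $|\sigma(\beta)|\le M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both $R_u$ and $R_v$ preserve the plane $W=\CC u+\CC v$ and fix its orthogonal complement pointwise. On $W$, the product $R_uR_v^{-1}$ has determinant $1$ and trace
\[
2+(\zeta-1)+(\zeta^{-1}-1)+\kappa t=2+\kappa(t-1)>2 .
\]
So its eigenvalues on $\CC^3$ are $1,\lambda,\lambda^{-1}$, with $\lambda>1$ and
\begin{equation}\label{eq:lambda}
\lambda+\lambda^{-1}=2+\kappa(t-1).
\end{equation}
Since $(\zeta-1)^2=-\zeta\kappa$, the product $R_uR_v$ has determinant $\zeta^2$ and trace $\zeta(2-\kappa t)$ on $W$. So its eigenvalues are $1,\zeta\mu,\zeta\mu^{-1}$, with
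\begin{equation}\label{eq:mu}
\mu+\mu^{-1}=2-\kappa t .
\end{equation}
The ratios of the eigenvalues of a matrix are eigenvalues of its adjoint action. Thus $\lambda^{\pm1}$ are eigenvalues of $\Ad(R_uR_v^{-1})$, and $\zeta\mu$ is an eigenvalue of $\Ad(R_uR_v)$.

(a) We have $\tr\Ad R_u=|2+\zeta|^2-1=8-2\kappa$, so $\kappa\in F$. The characteristic polynomial of $\Ad(R_uR_v^{-1})$ lies in $F[T]$ and equals
\[
(T-1)^2(T-\lambda)^2(T-\lambda^{-1})^2(T-\lambda^2)(T-\lambda^{-2}).
\]
Its greatest common divisor with its derivative is $(T-1)(T-\lambda)(T-\lambda^{-1})$. Hence $\lambda+\lambda^{-1}\in F$, and $t\in F$ by \eqref{eq:lambda}.

The number $\eta=\kappa(t-1)=\lambda+\lambda^{-1}-2$ is an algebraic integer by Lemma~\ref{lem:eigen}(a). Therefore so is $\beta=\eta(\eta+\kappa)$.

(b) By Lemma~\ref{lem:eigen}(b), $|\sigma(\lambda)|=|\sigma(\mu)|=1$. So the conjugates of the right-hand sides of \eqref{eq:lambda} and \eqref{eq:mu} are at most $2$. Every conjugate of $\kappa$ is positive, and we obtain $\sigma(t)\le1$ and $\sigma(t)\ge0$ respectively.

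(c) Since $\kappa\le4\pi^2/k^2$, Lemma~\ref{lem:pair} gives $\eta<8\pi^2/3$, so $\lambda<29$. The loxodromic element $R_uR_v^{-1}$ moves the points of its axis by $\log\lambda$. By Lemma~\ref{lem:eigen}(c), both $|\sigma(\lambda)|$ and $|\sigma(\lambda)|^{-1}$ are at most $29^C$. Hence $|\sigma(\eta)|\le2\cdot29^C+2$. As $0<\sigma(\kappa)\le4$, we may take $M=(2\cdot29^C+6)^2$.
\end{proof}

%======================================================================
\section{Norms, and the proofs of the theorems}\label{sec:norms}
%======================================================================

Put $n=[F:\QQ]$ and $m=[F:\QQ(\kappa)]$. The conjugates of $\kappa$ are the numbers $4\sin^2(\pi j/k)$ with $0<j<k/2$ and $\gcd(j,k)=1$, and their product is $\Phi_k(1)$. Hence
\begin{equation}\label{eq:degree}
n=\tfrac12\,m\,\varphi(k),\qquad \prod_\sigma\sigma(\kappa)=\Phi_k(1)^m .
\end{equation}
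Since $\beta$ is a nonzero algebraic integer,
\begin{equation}\label{eq:norm}
\prod_\sigma|\sigma(\beta)|\ge1 .
\end{equation}

\begin{lemma}\label{lem:numeric}
If $k>90$, then $2^{\varphi(k)/2}\ge\frac43k^2\,\Phi_k(1)$.
\end{lemma}
\begin{proof}
If $k$ is a prime power, then $\varphi(k)\ge k/2$ and $\Phi_k(1)\le k$. The claim follows because $2^{k/4}\ge\frac43k^3$ for $k\ge91$.

Otherwise $\Phi_k(1)=1$, and it is enough to show that $\varphi(k)\ge4\log_2k+1$.
\begin{itemize}[leftmargin=*]
\item For $k\in\{120,126,150,168,180\}$ we have $\varphi(k)\ge32>4\log_2210+1$.
\item For every other $k$ with $90<k<210$, the set of prime divisors has at most three elements and is neither $\{2,3,5\}$ nor $\{2,3,7\}$. So $\varphi(k)\ge\frac{10}{33}k$, which exceeds $4\log_2k+1$ for $k\ge91$.
\item For $210\le k<2310$ there are at most four prime divisors, so $\varphi(k)\ge\frac8{35}k\ge48>4\log_22310+1$.
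\item For $k\ge2310$ we have $\varphi(k)\ge\sqrt k>4\log_2k+1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\Gamma$ is arithmetic. Then every $\sigma$ other than the identity is compact. By Proposition~\ref{prop:beta}(b), \eqref{eq:degree} and \eqref{eq:norm},
\[
1\le\Phi_k(1)^{2m}\,t(t-1)\,4^{-(n-1)} .
\]
Taking square roots and using Lemma~\ref{lem:pair}, we get
\[
\Bigl(\frac{2^{\varphi(k)/2}}{\Phi_k(1)}\Bigr)^m\le2\sqrt{t(t-1)}<\frac43k^2 .
\]
Since $m\ge1$, Lemma~\ref{lem:numeric} forces $k\le90$, that is, $d\le92$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The inequality $[F:\QQ]\ge\varphi(d-2)/2$ is part of \eqref{eq:degree}.

For $0<\delta<1$ put $g_\delta(x)=\log\max\{4\sin^2\pi x,\delta\}$, a continuous function on $[0,1]$. Since $\int_0^1\log(4\sin^2\pi x)\,dx=0$, we can fix $\delta$ with $\int_0^1g_\delta<\frac12\log2$. The fractions $j/k$ with $\gcd(j,k)=1$ become equidistributed in $[0,1]$ as $k\to\infty$. Each conjugate of $\kappa$ occurs equally often among the $\sigma(\kappa)$. So there is an absolute constant $d_0$ such that, for $d\ge d_0$,
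\[
\sum_\sigma\log\max\{\sigma(\kappa),\delta\}\le\frac n2\log2 .
\]
Every term of this sum is at least $\log\delta$. Dropping the $\nu=\nu(\Gamma)$ non-compact embeddings gives
\[
\sum_{\sigma\ \mathrm{compact}}\log\sigma(\kappa)\le\frac n2\log2+\nu\log\frac1\delta .
\]
Now take logarithms in \eqref{eq:norm} and apply Proposition~\ref{prop:beta}(b),(c):
\[
0\le\nu\log M+n\log2+2\nu\log\frac1\delta-(n-\nu)\log4 .
\]
Thus $\nu\ge cn$, with $c=\log2/\log(4M/\delta^2)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Since $\varphi(d-2)\to\infty$, the first assertion follows from Theorem~B. For the second, $\nu$ equals $1$ on arithmetic lattices and is constant on each commensurability class.
\end{proof}

%======================================================================
\section{Remarks and questions}
%======================================================================

\begin{remark}
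The constants $c$ and $d_0$ are effective, but we have not computed them. For $d\le92$, the proof of Theorem~A still excludes arithmetic lattices whenever the inequality of Lemma~\ref{lem:numeric} holds. This is the case, for example, when $d-2$ is a prime greater than $31$.
\end{remark}

\begin{remark}[linear complexes]
If the lines belong to a nonsingular linear complex, an elementary count gives $N\le d^2-2d+2$ for all $d\ge3$. In particular such a configuration is never extremal. We claim no novelty for this count.

The contact form of the complex restricts to a section of $\Omega^1_X(2)$. This section vanishes exactly where the Gauss map of $X$ agrees with the null correlation. The two maps pull $\cO(1)$ back to $\cO(d-1)$ and $\cO(1)$, so they do not agree on any curve. The zero scheme is therefore finite, of length
\[
c_2(\Omega^1_X(2))=d(d^2-2d+2).
\]
On a line $L\subset X$ of the complex, the section takes values in the twisted conormal bundle $\cO_L(-L)(2)\cong\cO_L(d)$. So each $L_i$ meets the zero scheme in length $d$, and the bound follows.

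It is attained by Rams's surface $x^{d-1}y+y^{d-1}z+z^{d-1}w+w^{d-1}x=0$, with the lines $z=ax$, $w=by$, where $a=-b^{d-1}$ and $a^{d-1}b=-1$. These lines are isotropic for $dx\wedge dz+dy\wedge dw$.
\end{remark}

A negative answer to Question~\ref{q:main} needs much less than the hypothesis of Corollary~C. By Theorem~B, it would follow from a positive answer to the next question.

\begin{question}
Let $\Gamma_k\subset\PU(2,1)$ be cocompact lattices, with trace fields $F_k$, such that $\Gamma_k$ contains a complex reflection of order $k$ in a point. Must $\nu(\Gamma_k)/[F_k:\QQ]$ tend to $0$ as $k\to\infty$?
\end{question}

The analogous statement in complex dimension one is false. For the triangle groups $(2,3,k)$, the proportion of non-compact places tends to $\frac13$. A proof would therefore have to use a feature of dimension two.

\end{document}
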